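\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{Span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Surjectivity of Generalized Commutators\\ and Other Multilinear Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The L'vov--Kaplansky conjecture predicts that the values of a multilinear polynomial on a matrix algebra form a vector space. It is known for $2\times2$ matrices, in degree at most three, and for matrices that are large compared with the degree. We prove it, for matrices of every size, for all standard polynomials and for all polynomials of degree four. In particular, the standard polynomial $s_m$ maps onto the traceless $n\times n$ matrices or onto all $n\times n$ matrices whenever $2\le m<2n$, the full range allowed by the Amitsur--Levitzki theorem. We also prove the conjecture for three classes of polynomials of unbounded degree, one of which contains all multilinear Lie polynomials on $3\times3$ matrices. The main tool is that one fibre of the expected dimension over a rank one nilpotent matrix forces surjectivity.
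\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification:} 16R10, 15A24, 16S50

\tableofcontents

\section{Introduction}

We write $\Mat_n$ for the algebra of complex $n\times n$ matrices and $\fsl_n$ for its subspace of traceless matrices. Let
\[
f=\sum_{\sigma\in S_m}c_\sigma X_{\sigma(1)}\cdots X_{\sigma(m)},\qquad c_\sigma\in\C,
\]
be a multilinear polynomial of degree $m$, and let $f(\Mat_n)$ be its set of values. Each tuple $\A\in\Mat_n^{m-1}$ gives a linear operator
\[
L_\A:\Mat_n\longrightarrow\Mat_n,\qquad X\longmapsto f(\A,X).
\]
The choice $c_\sigma=\sgn(\sigma)$ gives the standard polynomial $s_m$, which vanishes on $\Mat_n$ exactly when $m\ge2n$ \cite{AL}. For $f=s_m$ with $3\le m<2n$, the generic nullity of $L_\A$ was conjectured by Dixon and Pressman \cite{DP}. It was determined by Brassil and Reichstein \cite{BR} for odd $m$, and by Lin, Tang and Zhao \cite{LTZ} for even $m$. These results describe the equation $f(\A,X)=0$ for generic $\A$. We ask which equations $f(\A,X)=T$ can be solved when $\A$ is allowed to vary. This is the subject of the following conjecture.

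\begin{conjecture}[L'vov, Kaplansky; see \cite{KMR12}]\label{conj}
For every multilinear polynomial $f$ and every $n$, the set $f(\Mat_n)$ is a vector space. Equivalently, it is one of $0$, $\C I_n$, $\fsl_n$ and $\Mat_n$.
\end{conjecture}

The case $f=s_2$ is Shoda's theorem that traceless matrices are commutators \cite{Sh}. Kanel-Belov, Malev and Rowen proved the conjecture for $n=2$ \cite{KMR12} and obtained partial results for $n=3$ \cite{KMR16}. Degree three was settled by Vitas \cite{V1}, after work of Dykema and Klep \cite{DK}. In degree four it is known that $\fsl_n\subseteq f(\Mat_n)$ for $f\ne0$ and $n\ge3$ \cite{BW,FMS}, which leaves the matrices of nonzero trace. Recently Vitas \cite{V2} proved the conjecture for $n\ge N_m$, where $N_m$ grows rapidly with $m$. He records that it remains open for $n\ge3$ and $m\ge4$.

Our results require no lower bound on $n$ in terms of the degree. The first is a converse to the Amitsur--Levitzki theorem: a standard polynomial that does not vanish identically takes every value permitted by its trace.

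\begin{theorem}\label{thm:standard}
Let $n\ge2$ and $2\le m\le2n-1$. Then
\[
s_m(\Mat_n)=\begin{cases}\fsl_n,&m\text{ even},\\ \Mat_n,&m\text{ odd}.\end{cases}
\]
\end{theorem}

The second settles the first open degree.

\begin{theorem}\label{thm:four}
Conjecture \ref{conj} holds for every $n$ and every $f$ of degree at most four.
\end{theorem}

The third allows arbitrary degree. We say that $f$ is \emph{traceless on $\Mat_n$} if $f(\Mat_n)\subseteq\fsl_n$. We write $f^*$ for the polynomial obtained by reversing every monomial of $f$, and $\mathrm{UT}_2$ for the algebra of upper triangular $2\times2$ matrices.

\begin{theorem}\label{thm:classes}
The set $f(\Mat_n)$ is a vector space in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n$ is arbitrary, and $f$ is not a polynomial identity of $\mathrm{UT}_2$.
\item $n$ is even, and $f$ is traceless on $\Mat_n$ and is not an identity of $\Mat_2$.
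\item $n=3$, $f$ is traceless on $\Mat_3$, and either $f$ has real coefficients or $f^*=\pm f$.
\end{enumerate}
\end{theorem}

Part (a) covers every nonzero $f$ of degree at most three, so it contains a short proof of the complex case of \cite{V1}. A multilinear Lie polynomial of degree $m\ge2$ is traceless and satisfies $f^*=(-1)^{m-1}f$. By (c), its image on $\fsl_3$ is $0$ or $\fsl_3$. By (b), it is surjective on $\fsl_n$ for all even $n$ unless it is an identity of $\fsl_2$. Under this last hypothesis, dominance was proved in \cite{BGKP}. We do not settle Conjecture \ref{conj} in general; see Remark \ref{rem:open}.

The argument has three steps.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We reduce surjectivity to a local statement: it is enough to find one point, lying over a rank one nilpotent matrix, at which the fibre of $f$ has the expected dimension. We call such a point an \emph{anchor}.
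\item We construct anchors. Block-diagonal tuples give Theorem \ref{thm:classes}(a) and (b). For $s_m$ with $m$ even we use the nullity theorem of \cite{LTZ}, and an anchor for $s_m$ then produces one for $s_{m+1}$.
\item In degree four, the polynomials not covered by step (ii) specialize to an equation that we solve explicitly. For $n=3$ we use the grading by cyclic diagonals.
\end{enumerate}

\section{Algebraic and geometric preliminaries}

Throughout, $f$ is multilinear of degree $m$ and $n\ge2$. Orthogonal complements refer to the form $(X,Y)\mapsto\tr(XY)$. The set $f(\Mat_n)$ is stable under scaling and conjugation, so it spans one of the four spaces in Conjecture \ref{conj}.

\subsection{Special values}

Let $\zeta=e^{2\pi i/n}$, let $P$ be the cyclic permutation matrix, and let $Q=\diag(1,\zeta,\dots,\zeta^{n-1})$. The Weyl matrices $P^aQ^b$, $0\le a,b<n$, form a basis of $\Mat_n$. They commute up to scalars, and $I_n$ is the only one with nonzero trace. This basis was applied to Conjecture \ref{conj} in \cite{DK,V2}. The next two lemmas are standard.

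\begin{lemma}\label{lem:special}
If $f$ is not traceless on $\Mat_n$, then every scalar matrix is a value of $f$. If $f$ takes a nonscalar value, then every rank one nilpotent matrix is a value of $f$.
\end{lemma}

\begin{proof}
A value of $f$ on Weyl matrices is a multiple of a Weyl matrix. If $f$ is not traceless, one such value has nonzero trace, and so is a nonzero scalar. A value on matrix units is diagonal or a multiple of some $E_{ij}$ with $i\ne j$. If the values span a space containing $\fsl_n$, a nonzero value of the second kind must occur.
\end{proof}

\begin{lemma}\label{lem:slice}
If the values of a multilinear map $F$ span a space of dimension at least $2$, then we can fix all arguments but one so that the resulting linear map has rank at least $2$.
\end{lemma}

\begin{proof}
For general tuples $\x$ and $\mathbf y$, the vectors $F(y_1,\dots,y_i,x_{i+1},\dots,x_m)$, $0\le i\le m$, are nonzero, and the first and last are not proportional. Hence two consecutive ones are not proportional.
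\end{proof}

\subsection{Anchors}

Let $\mathcal O\subset\fsl_n$ be the set of rank one nilpotent matrices. It is a single conjugacy class. Its projectivization is an irreducible projective variety of dimension $2n-3$ that spans $\mathbb P(\fsl_n)$. Put $W=\fsl_n$ if $f$ is traceless on $\Mat_n$, and $W=\Mat_n$ otherwise.

\begin{definition}
A tuple $\x\in\Mat_n^m$ is an \emph{anchor} for $f$ if $f(\x)\in\mathcal O$ and the fibre $f^{-1}(f(\x))$ has codimension $\dim W$ at $\x$.
\end{definition}

\begin{proposition}\label{prop:anchor}
If $f$ has an anchor, then $f(\Mat_n)=W$.
\end{proposition}

\begin{proof}
Let $\x$ be an anchor. After conjugating, we may assume $f(\x)=E_{12}$. A general affine subspace of dimension $\dim W$ through $\x$ meets the fibre in a set having $\x$ as an isolated point. A holomorphic map between manifolds of equal dimension is open at an isolated point of a fibre. So $f(\Mat_n)$ contains a neighbourhood of $E_{12}$ in $W$.

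Let $T\in W$ be nonscalar. After conjugating, we may assume $T_{12}=1$. With $g_t=\diag(t,t^{-1},1,\dots,1)$ we have
\[
t^{-2}g_tTg_t^{-1}\longrightarrow E_{12}\qquad(t\to\infty).
\]
Thus a nonzero multiple of a conjugate of $T$ is a value, and so is $T$. The scalar matrices in $W$ are covered by Lemma \ref{lem:special}.
\end{proof}

\section{Block-diagonal specializations}

In this section we prove Theorem \ref{thm:classes}(a) and (b). Let $n=n_1+\dots+n_r$ with $r\ge2$, and let $\A=\A^{(1)}\oplus\dots\oplus\A^{(r)}$ be a block-diagonal tuple. Then $L_\A$ preserves each of the $r^2$ blocks of $\Mat_n$. Solving for the off-diagonal blocks in this way also appears in \cite[Proposition 2.1]{V2}. Write $f_0=f-\frac1n\tr(f)I_n$.

\begin{lemma}\label{lem:blocks}
Assume that $L_\A$ is bijective on every off-diagonal block, and that each $\im L_{\A^{(j)}}$ is a subspace of $\fsl_{n_j}$ of codimension at most $1$. Split the $r$ summands of $\C^n$ into two nonempty groups. Let $u$ and $v$ be general vectors supported on the first and second group respectively, and put $E=uv^{\mathsf T}$. Then $E\in\mathcal O\cap\im L_\A$ and
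\begin{equation}\label{eq:transversal}
\im L_\A+[\Mat_n,E]=\fsl_n.
\end{equation}
Moreover, $f_0:\Mat_n^m\to\fsl_n$ is a submersion at $(\A,X)$ whenever $L_\A(X)=E$.
\end{lemma}

\begin{proof}
The matrix $E$ is supported on off-diagonal blocks, so it lies in $\im L_\A$. It is nilpotent because $v^{\mathsf T}u=0$.

Let $Y$ be orthogonal to the left side of \eqref{eq:transversal}. Then $Y$ is block-diagonal, and its $j$-th block lies in $(\im L_{\A^{(j)}})^\perp=\Span\{I_{n_j},Z_j\}$ for some matrix $Z_j$. Also $Y$ commutes with $E$, so $Yu=\mu u$ and $v^{\mathsf T}Y=\mu v^{\mathsf T}$ for some $\mu$. A general vector is neither a right nor a left eigenvector of a given nonscalar matrix. Therefore every block of $Y$ is the scalar $\mu$, which proves \eqref{eq:transversal}.

The image of the differential of $f_0$ at $(\A,X)$ contains $\im L_\A$, as we see by varying $X$. It contains $[\Mat_n,E]$, as we see by conjugating all the arguments.
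\end{proof}

\subsection{Polynomials that are not identities of $\mathrm{UT}_2$}

\begin{proposition}\label{prop:UT}
If $f$ is not an identity of $\mathrm{UT}_2$, then $f(\Mat_n)=W$.
\end{proposition}

\begin{proof}
If $\sum c_\sigma\ne0$, then $f(I_n,\dots,I_n,X)$ is a nonzero multiple of $X$. So assume $\sum c_\sigma=0$. Then $f$ vanishes on commuting matrices. It is nonzero on some tuple of matrix units of $\mathrm{UT}_2$, and such a tuple contains $E_{12}$ exactly once. After renaming the variables, $E_{12}$ is its last entry.

For a tuple $\A$ of diagonal matrices, let $a_i\in\C^{m-1}$ list their $i$-th diagonal entries. Then $L_\A(E_{ij})=p(a_i,a_j)E_{ij}$, where $p$ is a nonzero polynomial with $p(a,a)=0$. Fix $\A$ with $p(a_i,a_j)\ne0$ for all $i\ne j$. The operator $L_\A$ kills the diagonal matrices and is bijective on the matrices with zero diagonal. So Lemma \ref{lem:blocks} applies with all $n_j=1$.

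Let $\mathcal X$ be the set of all $X$ such that $L_\A(X)$ is one of the matrices $E$ given by that lemma. If $f$ is traceless, then $(\A,X)$ is an anchor for every $X\in\mathcal X$, and we are done.

Suppose that $f$ is not traceless. For $X\in\mathcal X$ and $E=L_\A(X)$, the set $f_0^{-1}(E)$ is a manifold of codimension $n^2-1$ near $(\A,X)$. If $\tr f$ does not vanish identically on this germ, then $(\A,X)$ is an anchor. Assume instead that it vanishes identically for every $X\in\mathcal X$. By conjugation invariance, $\tr f$ then vanishes on $f_0^{-1}(\mathcal O)$ near each of the points $(\A,X)$.

The matrices $E$ span all matrices with zero diagonal, and $\mathcal X$ is stable under adding diagonal matrices. Hence $\mathcal X$ contains a basis $B_1,\dots,B_{n^2}$ of $\Mat_n$. By \eqref{eq:transversal}, the map $X\mapsto f_0(\A,X)$ is transversal to $\mathcal O$ at each $B_i$. So for every tuple $\A'\in\Mat_n^{m-1}$ close to $\A$, the implicit function theorem gives $B_i'$ close to $B_i$ with $f_0(\A',B_i')\in\mathcal O$. The $B_i'$ again form a basis, and $\tr f(\A',B_i')=0$ for all $i$. Thus $\tr f(\A',X)=0$ for all $X$ and all $\A'$ near $\A$. This forces $\tr f=0$, a contradiction.

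An anchor therefore exists, and Proposition \ref{prop:anchor} applies.
\end{proof}

\subsection{Matrices of even size}

\begin{proposition}\label{prop:even}
Let $n\ge4$ be even. If $f$ is traceless on $\Mat_n$ and is not an identity of $\Mat_2$, then $f(\Mat_n)=\fsl_n$.
\end{proposition}

\begin{proof}
We take all $n_j=2$. The values of $f$ on $\Mat_2$ span $\fsl_2$. By Lemma \ref{lem:slice}, after renaming the variables, $L_{\A^{(j)}}$ has rank at least $2$ for general $\A^{(j)}\in\Mat_2^{m-1}$.

It remains to check that $L_\A$ is bijective on the $(i,j)$ block for some, and hence for general, $(\A^{(i)},\A^{(j)})$. Choose $2\times2$ Weyl matrices $p_1,\dots,p_m$ with $f(p_1,\dots,p_m)\ne0$. Put $\A^{(i)}=(y_lp_l)_{l<m}$ and $\A^{(j)}=(z_lp_l)_{l<m}$ with scalars $y_l,z_l$. Group the monomials of $f$ by the set $S$ of variables preceding $X_m$. On the $(i,j)$ block, $L_\A$ sends each Weyl matrix $p$ to
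\[
\Big(\sum_{S}\pm\,\gamma_S\prod_{l\in S}y_l\prod_{l\notin S}z_l\Big)\,p_1\cdots p_{m-1}p.
\]
Here the signs depend on $S$ and $p$, while the numbers $\gamma_S$ do not depend on $p$. Some $\gamma_S$ is nonzero by the choice of the $p_l$. So all four coefficients are nonzero for general $y$ and $z$.

Lemma \ref{lem:blocks} now gives an anchor, and Proposition \ref{prop:anchor} applies.
\end{proof}

\section{The standard polynomials}

We use two elementary identities. Moving $I_n$ through all positions gives
\begin{equation}\label{eq:unit}
s_m(X_1,\dots,X_{m-1},I_n)=\begin{cases}0,&m\text{ even},\\ s_{m-1}(X_1,\dots,X_{m-1}),&m\text{ odd}.\end{cases}
\end{equation}
Since an $m$-cycle has sign $(-1)^{m-1}$, we also have
\begin{equation}\label{eq:trace}
\tr s_m(X_1,\dots,X_m)=\begin{cases}0,&m\text{ even},\\ m\tr\big(s_{m-1}(X_1,\dots,X_{m-1})X_m\big),&m\text{ odd}.\end{cases}
\end{equation}

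\subsection{Even degree}

In this subsection $f=s_{k+1}$, where $k$ is odd and $3\le k\le2n-3$. We need the following results of Lin, Tang and Zhao.

\begin{theorem}[{\cite[Proposition 2.2, Theorem 1.3 and Subsection 3.5]{LTZ}}]\label{thm:LTZ}
Put $\nu=k+1$ for even $n$ and $\nu=k+2$ for odd $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The form $\tr(XL_\A(Y))$ is alternating. In particular $\im L_\A=(\ker L_\A)^\perp$.
\item The tuples $\A$ with $\dim\ker L_\A=\nu$ form a nonempty Zariski-open subset $\Omega$ of $\Mat_n^k$.
\item If $k=2n-3$, there is $\A\in\Omega$ such that $L_\A$ maps the line $\C E_{1n}$ onto itself.
\end{enumerate}
\end{theorem}

The tuple in (iii) is the graded tuple of \cite[Subsection 3.5]{LTZ}. Its block of degree $n-1$ has zero kernel.

\begin{proposition}\label{prop:std-even}
The polynomial $s_{k+1}$ has an anchor.
\end{proposition}

\begin{proof}
Let $\A\in\Omega$. By \eqref{eq:unit} and alternation, $\ker L_\A$ contains $I_n,A_1,\dots,A_k$. These matrices are linearly independent, since otherwise $L_\A=0$. For $E\in\mathcal O$, put
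\[
\Omega_E=\Omega\cap(E^\perp)^k,\qquad \Lambda_E=\{\A\in\Omega\mid E\in\im L_\A\}.
\]
Then $\Lambda_E$ is a closed subset of $\Omega_E$. The part of $f^{-1}(E)$ lying over $\Omega$ is a bundle of affine spaces of dimension $\nu$ over $\Lambda_E$. Its codimension in $\Mat_n^{k+1}$ is therefore $\operatorname{codim}\Lambda_E+n^2-\nu$. It suffices to show that $\Lambda_E$ is nonempty and of pure codimension $\nu-1$ in $\Mat_n^k$. Since $\mathcal O$ is one conjugacy class, this statement does not depend on $E$.

\emph{The set $\Lambda_E$ is nonempty.} Take $\A\in\Omega$. The space $\im L_\A$ has codimension $\nu-1$ in $\fsl_n$. If $\nu-1\le2n-3$, it meets $\mathcal O$, because $\dim\mathbb P(\mathcal O)=2n-3$. The only other possibility is that $n$ is odd and $k=2n-3$. In that case we use Theorem \ref{thm:LTZ}(iii).

Hence $\Omega_E$ is a nonempty open subset of a linear space of codimension $k$.

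\emph{The codimension for even $n$.} Here $\ker L_\A=\Span\{I_n,A_1,\dots,A_k\}$. So $\Lambda_E=\Omega_E$, which has codimension $k=\nu-1$.

\emph{The codimension for odd $n$.} The kernels form a vector bundle on $\Omega$, with local frames $I_n,A_1,\dots,A_k,Z(\A)$. So $\Lambda_E$ is locally defined in $\Omega_E$ by the single equation $\tr(EZ(\A))=0$. As $\Omega_E$ is irreducible, it is enough to exclude $\Lambda_E=\Omega_E$.

Suppose that equality holds. Then, for every $\A\in\Omega$, all elements of $\mathcal O$ orthogonal to $A_1,\dots,A_k$ lie in $\im L_\A$. Now a general hyperplane section of an irreducible nondegenerate projective variety of positive dimension spans the hyperplane, and it is irreducible if the variety has dimension at least $2$ \cite[Proposition 18.10]{Ha}. We apply this $k$ times to $\mathbb P(\mathcal O)$, as we may since $k\le2n-3$. For general $\A$, the elements of $\mathcal O$ orthogonal to $A_1,\dots,A_k$ then span a space of dimension $n^2-1-k$. But $\dim\im L_\A=n^2-2-k$, a contradiction.

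So $\Lambda_E$ has pure codimension $k+1=\nu-1$.
\end{proof}

\subsection{Odd degree}

\begin{proposition}\label{prop:std-odd}
Let $m\ge3$ be odd. If $\x$ is an anchor for $s_{m-1}$, then $s_m$ is not traceless and $(\x,I_n)$ is an anchor for $s_m$.
\end{proposition}

\begin{proof}
Put $E=s_{m-1}(\x)$. By \eqref{eq:unit}, $s_m(\x,I_n)=E$. Choose $B$ with $\tr(EB)\ne0$, and let $\Sigma$ be the affine subspace of tuples $(\mathbf y,I_n+tB)$ with $\mathbf y\in\Mat_n^{m-1}$ and $t\in\C$. By \eqref{eq:trace},
\[
\tr s_m(\mathbf y,I_n+tB)=mt\,\tr\big(s_{m-1}(\mathbf y)B\big).
\]
The last factor is nonzero for $\mathbf y$ near $\x$. In particular $s_m$ is not traceless. Near $(\x,I_n)$, the set $s_m^{-1}(E)\cap\Sigma$ is defined by $t=0$ and $s_{m-1}(\mathbf y)=E$. It therefore has codimension $n^2$ in $\Sigma$.

Intersecting with an affine subspace through a point cannot increase the codimension at that point. So $s_m^{-1}(E)$ has codimension at least $n^2$ at $(\x,I_n)$. It is defined by $n^2$ equations, so equality holds.
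\end{proof}

\section{Polynomials of degree four}

Throughout this section $n\ge3$. Let $N=\sum_{i<n}E_{i,i+1}$ and $\mathcal R=[N,\Mat_n]$. The space $\mathcal R$ is the orthogonal complement of $\C[N]$. It consists of the traceless matrices in which each diagonal below the main one has sum zero. In particular it contains all traceless upper triangular matrices.

\subsection{A quadratic equation}

\begin{lemma}\label{lem:comm}
Every traceless matrix is similar to $[U,V]$ for some $U,V\in\mathcal R$.
\end{lemma}

\begin{proof}
Let $T$ be traceless and upper triangular, with diagonal $t_1,\dots,t_n$. Put $b_j=t_1+\dots+t_j$ for $j<n$. If exactly one $b_j$ is nonzero, the eigenvalues of $T$ are $a,-a,0,\dots,0$ with $a\ne0$. We then pass to a triangular form with diagonal $a,0,\dots,0,-a$, for which all $n-1\ge2$ partial sums are nonzero. So we can always choose nonzero $z_j$ with $\sum b_j/z_j=0$. Put
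\[
U=\sum_{j<n}z_jE_{j,j+1},\qquad V_0=\sum_{j<n}\frac{b_j}{z_j}E_{j+1,j}.
\]
Then $U,V_0\in\mathcal R$ and $[U,V_0]=\diag(t_1,\dots,t_n)$. The map $[U,\cdot]$ sends the traceless upper triangular matrices onto the strictly upper triangular ones. Adding a suitable traceless upper triangular matrix to $V_0$ gives $V$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $\alpha+\beta\ne0$. Every matrix is similar to $\alpha UV+\beta VU$ for some traceless upper triangular $U$ and $V$.
\end{lemma}

\begin{proof}
By scaling and symmetry, assume $\alpha+\beta=1$ and $\alpha\ne0$. Let $T$ be in Jordan form with diagonal $t_1,\dots,t_n$, and let $J=\{i\mid T_{i,i+1}\ne0\}$. We look for $U=\diag(z_1,\dots,z_n)$ with $z$ in the hyperplane $H=\{\sum z_i=0\}$, and for an upper bidiagonal $V$. With $\ell_i=\alpha z_i+\beta z_{i+1}$, the equations are
\begin{equation}\label{eq:bidiag}
z_iV_{ii}=t_i,\qquad \ell_iV_{i,i+1}=T_{i,i+1},\qquad \sum V_{ii}=0.
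\end{equation}

\emph{Case 1: $T$ is singular.} Arrange that $t_n=0$. Take $z_n=0$, and take $z_1,\dots,z_{n-1}$ general with sum zero. Then $z_1,\dots,z_{n-1}$ and all the $\ell_i$ are nonzero, except that $\ell_1=0$ when $n=3$ and $\alpha=\beta$. The entry $V_{nn}$ is free and fixes the trace. This solves \eqref{eq:bidiag} unless $n=3$, $\alpha=\beta$ and $1\in J$.

In that case $t_1=t_2=t$. If $t=0$, take a general $z\in H$ and let $V$ have zero diagonal. If $t\ne0$, take
\[
U=\begin{pmatrix}1&1&0\\0&0&1\\0&0&-1\end{pmatrix},\quad
V=t\begin{pmatrix}1&-1&0\\0&0&-1\\0&0&-1\end{pmatrix}.
\]
Then $\frac12(UV+VU)=t(E_{11}+E_{33}-E_{13})$, which is similar to $T$.

\emph{Case 2: $T$ is invertible.} We need a zero $z\in H$ of
\[
\Phi=\sum_it_i\prod_{j\ne i}z_j
\]
at which all $z_i$, and all $\ell_i$ with $i\in J$, are nonzero. On $H\cap\{z_i=0\}$ we have $\Phi=t_i\prod_{j\ne i}z_j$, which is not identically zero. So no $z_i$ divides $\Phi|_H$. Suppose that the required $z$ does not exist. By the Nullstellensatz, $\Phi|_H$ is then a constant times a product of forms $\ell_i$ with $i\in J$. In particular $\beta\ne0$.

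Let $n\ge4$. Restricting to $z_1=0$ shows that some $\ell_i$ is proportional to $z_3$ on $H\cap\{z_1=0\}$. Hence, after setting $z_1=0$, some form $\ell_i-\kappa z_3$ is a multiple of $z_2+\dots+z_n$. This form is nonzero, since $\alpha\beta\ne0$. It omits $z_4$ if $i\le2$, and it omits $z_2$ if $i\ge3$. This is a contradiction.

Let $n=3$. Then $J\ne\emptyset$. If $|J|=1$, reorder the Jordan blocks so that $J=\{1\}$. Then $t_1=t_2$, so $\Phi|_H$ is symmetric in $z_1,z_2$ and is a multiple of $\ell_1^2$. This forces $\alpha=\beta$. But then $\ell_1=-\alpha z_3$ on $H$, and $z_3$ does not divide $\Phi|_H$. If $J=\{1,2\}$, all the $t_i$ are equal. Then $z=(1,\varepsilon,\varepsilon^2)$ works, where $\varepsilon$ is a primitive cube root of unity with $\alpha+\beta\varepsilon\ne0$.
\end{proof}

\subsection{Identities of $\mathrm{UT}_2$}

\begin{proposition}\label{prop:four}
Let $f\ne0$ be an identity of $\mathrm{UT}_2$ of degree at most four. If $f$ is not a multiple of $s_4$, then $f(\Mat_n)=W$.
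\end{proposition}

\begin{proof}
The identities of $\mathrm{UT}_2$ are the consequences of $[X_1,X_2][X_3,X_4]$ \cite{Ma}. So $f$ has degree four and is a linear combination of products $[X_a,X_b][X_c,X_d]$. Substituting $D$ for two of the variables and $Y,Z$ for the other two gives
\[
\alpha[D,Y][D,Z]+\beta[D,Z][D,Y]
\]
for some $\alpha,\beta\in\C$. Taking $D=N$, we see that $f(\Mat_n)$ contains $\alpha UV+\beta VU$ for all $U,V\in\mathcal R$.

Suppose that $f$ is not traceless. The function $\tr f$ is not alternating. Otherwise it would equal its own antisymmetrization, which is a multiple of $\tr s_4=0$. So we can choose the two variables so that the trace of the displayed expression is not identically zero. Then $\alpha+\beta\ne0$, and Lemma \ref{lem:quad} applies.

Suppose that $f$ is traceless. Since $f$ is not alternating, we can choose the two variables so that $(\alpha,\beta)\ne(0,0)$. Taking traces gives $\alpha+\beta=0$, and Lemma \ref{lem:comm} applies.
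\end{proof}

\section{Traceless polynomials on $3\times3$ matrices}

In this section $f$ is traceless on $\Mat_3$ and is not an identity of $\Mat_3$, so its values span $\fsl_3$. The role of the matrices $\diag(1,\omega,\omega^2)$ below goes back to \cite{KMR16}, where the images on $\Mat_3$ are classified up to density, with finer information in the traceless case. We claim no novelty for the nondiagonalizable values and include their proofs for completeness. The new point is that every diagonalizable traceless matrix is a value, including $\diag(1,1,-2)$.

Index rows and columns by $\mathbb Z/3$, and put $G_q=\Span\{E_{i,i+q}\mid i\in\mathbb Z/3\}$. For $\mathbf q\in(\mathbb Z/3)^m$, let $f_{\mathbf q}$ be the restriction of $f$ to $\prod G_{q_i}$. Its values lie in $G_{\sum q_i}$. Conjugation by the cyclic permutation matrix, which we denote by $\pi$, preserves every $G_q$.

\subsection{Diagonalizable values}

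Let $\omega$ be a primitive cube root of unity. The space $\mathfrak h$ of traceless diagonal matrices is the sum of the lines $\mathfrak h_\pm=\C\diag(1,\omega^{\pm1},\omega^{\pm2})$. These are the only $\pi$-stable lines in $\mathfrak h$.

\begin{lemma}\label{lem:cartan}
If $f$ has real coefficients or $f^*=\pm f$, then $\mathfrak h\subseteq f(\Mat_3)$.
\end{lemma}

\begin{proof}
Choose $\mathbf q$ with $\sum q_i=0$ and $f_{\mathbf q}\ne0$. The values of $f_{\mathbf q}$ span a nonzero $\pi$-stable subspace $U\subseteq\mathfrak h$.

If $f$ has real coefficients, then $U$ is stable under complex conjugation. If $f^*=\pm f$, then $U$ is stable under the anti-automorphism $E_{ij}\mapsto E_{-j,-i}$, because this map preserves every $G_q$. Each of these two maps exchanges $\mathfrak h_+$ and $\mathfrak h_-$. Hence $U=\mathfrak h$. By Lemma \ref{lem:slice}, $f_{\mathbf q}$ maps onto $\mathfrak h$.
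\end{proof}

\subsection{The remaining classes}

Up to scaling and conjugation, a nondiagonalizable element of $\fsl_3$ is $E_{01}$, or $E_{01}+E_{12}$, or $T_0=\diag(1,1,-2)+E_{01}$. The first is a value of $f$ by Lemma \ref{lem:special}.

\begin{lemma}\label{lem:regular}
The matrix $E_{01}+E_{12}$ is a value of $f$.
\end{lemma}

\begin{proof}
Choose $\mathbf q$ with $\sum q_i=1$ and $f_{\mathbf q}\ne0$. Write $f_{\mathbf q}=\sum_iz_iE_{i,i+1}$. The multilinear forms $z_0,z_1,z_2$ are permuted cyclically by $\pi$. They have different weights under the diagonal torus, so no two are proportional.

The irreducible factors of a multilinear form are multilinear in pairwise disjoint sets of arguments, and $\pi$ does not change the set of arguments of a factor. Let $\ell$ be an irreducible factor of $z_0$ that divides $z_1z_2$. Then some $z_i$ is divisible by both $\ell$ and $\ell\circ\pi$. These involve the same arguments, so they are proportional. It follows that $\ell$ divides all three forms.

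Since $z_0$ is squarefree and is not proportional to $z_1$, some irreducible factor of $z_0$ does not divide $z_1z_2$. So there is a point where $z_0=0$ and $z_1z_2\ne0$. The value of $f$ at that point is nilpotent of rank two.
\end{proof}

\begin{lemma}\label{lem:jordan}
If $\mathfrak h\subseteq f(\Mat_3)$, then $T_0$ is a value of $f$.
\end{lemma}

\begin{proof}
Suppose not. By the Nullstellensatz, $T_0$ is not a value over any extension field of $\C$.

Take generic $3\times3$ matrices $X_1,\dots,X_m,X'$. By Amitsur's theorem, they generate a division algebra $\mathcal D$ of degree $3$ over its centre $F$ \cite[Chapter 3]{Ro}. Fix $i$, put $a=f(X_1,\dots,X_m)$, and let $b$ be obtained from $a$ by replacing $X_i$ with $X'$. The hypothesis implies that $b$ has distinct eigenvalues and that $\tr b^2\ne0$.

Let $s$ lie in the algebraic closure of the field generated by the matrix entries. Then $a+sb$ is a value of $f$, so it is diagonalizable or nilpotent. If it is nilpotent, then $\tr\big((a+sb)^2\big)=0$, which is a quadratic equation for $s$ over $F$. Since $[F(s):F]$ is prime to $3$, the algebra $\mathcal D\otimes_FF(s)$ is a division algebra. Hence $a+sb=0$.

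Thus every linear combination of $a$ and $b$ is diagonalizable. In characteristic zero this implies $ab=ba$, by the theorem of Motzkin and Taussky \cite{MT}. So two values of $f$ commute whenever their arguments differ in only one position.

Join two general tuples by changing one argument at a time. All the values along the way have distinct eigenvalues, and consecutive ones commute, so they have the same centralizer. Hence all values of $f$ commute. This is impossible, because they span $\fsl_3$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
The case $n=1$ is trivial, and the case $n=2$ is \cite{KMR12}. For $n\ge3$, part (a) is Proposition \ref{prop:UT} and part (b) is Proposition \ref{prop:even}. In part (c), either $f$ is an identity of $\Mat_3$, or $f(\Mat_3)=\fsl_3$ by Lemmas \ref{lem:special}, \ref{lem:cartan}, \ref{lem:regular} and \ref{lem:jordan}.
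\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
By \eqref{eq:trace}, $s_m$ is traceless for even $m$, and $s_3$ is not traceless. Neither $s_2$ nor $s_3$ is an identity of $\mathrm{UT}_2$, so Proposition \ref{prop:UT} settles $m=2$ and $m=3$. For even $m$ with $4\le m\le2n-2$, Proposition \ref{prop:std-even} gives an anchor. For odd $m$ with $5\le m\le2n-1$, Proposition \ref{prop:std-odd} then gives an anchor and shows that $W=\Mat_n$. In both cases we conclude by Proposition \ref{prop:anchor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By \cite{KMR12} we may assume $n\ge3$, and we may assume $f\ne0$. If $f$ is not an identity of $\mathrm{UT}_2$, apply Proposition \ref{prop:UT}. If $f$ is a multiple of $s_4$, apply Theorem \ref{thm:standard}. Otherwise apply Proposition \ref{prop:four}.
\end{proof}

\begin{remark}
For fixed $m$ and $n$, Theorems \ref{thm:standard}, \ref{thm:four} and \ref{thm:classes}(a), (b) are first-order statements about the ground field. They therefore hold over every algebraically closed field of characteristic zero.
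\end{remark}

\begin{remark}\label{rem:open}
Conjecture \ref{conj} remains open in degree five, and for general polynomials on $\Mat_3$. The proof of Lemma \ref{lem:cartan} shows that a traceless counterexample on $\Mat_3$ would have all its diagonal values on matrix units in $\mathfrak h_+\cup\mathfrak h_-$. We do not know whether a polynomial that is not an identity of $\Mat_3$ can have this property.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AL} S. A. Amitsur, J. Levitzki, Minimal identities for algebras, \emph{Proc. Amer. Math. Soc.} 1 (1950), 449--463.
\bibitem{BGKP} T. Bandman, N. Gordeev, B. Kunyavski\u\i, E. Plotkin, Equations in simple Lie algebras, \emph{J. Algebra} 355 (2012), 67--79.
\bibitem{BR} M. Brassil, Z. Reichstein, A graph-theoretic approach to a conjecture of Dixon and Pressman, arXiv:2010.04679.
\bibitem{BW} D. Buzinski, R. Winstanley, On multilinear polynomials in four variables evaluated on matrices, \emph{Linear Algebra Appl.} 439 (2013), 2712--2719.
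\bibitem{DP} J. D. Dixon, I. S. Pressman, Generalized commutators in matrix algebras, \emph{Linear Multilinear Algebra} 27 (1990).
\bibitem{DK} K. J. Dykema, I. Klep, Instances of the Kaplansky--Lvov multilinear conjecture for polynomials of degree three, \emph{Linear Algebra Appl.} 508 (2016), 272--288.
\bibitem{FMS} P. S. Fagundes, T. C. de Mello, P. H. da Silva dos Santos, On the Mesyan conjecture, \emph{Turkish J. Math.} 46 (2022), 1794--1808.
\bibitem{Ha} J. Harris, \emph{Algebraic Geometry: A First Course}, Springer, 1992.
\bibitem{KMR12} A. Kanel-Belov, S. Malev, L. Rowen, The images of non-commutative polynomials evaluated on $2\times2$ matrices, \emph{Proc. Amer. Math. Soc.} 140 (2012), 465--478.
\bibitem{KMR16} A. Kanel-Belov, S. Malev, L. Rowen, The images of multilinear polynomials evaluated on $3\times3$ matrices, \emph{Proc. Amer. Math. Soc.} 144 (2016), 7--19.
\bibitem{LTZ} C. Lin, C. Tang, E. Zhao, Generic nullity of generalized commutators, arXiv:2609.06339.
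\bibitem{Ma} Yu. N. Maltsev, A basis for the identities of the algebra of upper triangular matrices, \emph{Algebra i Logika} 10 (1971), 393--400.
\bibitem{MT} T. S. Motzkin, O. Taussky, Pairs of matrices with property L. II, \emph{Trans. Amer. Math. Soc.} 80 (1955), 387--401.
\bibitem{Ro} L. H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.
\bibitem{Sh} K. Shoda, Einige S\"atze \"uber Matrizen, \emph{Japan. J. Math.} 13 (1936), 361--365.
\bibitem{V1} D. Vitas, The L'vov--Kaplansky conjecture for polynomials of degree three, \emph{Linear Algebra Appl.} 733 (2026), 205--232.
\bibitem{V2} D. Vitas, Asymptotic L'vov--Kaplansky conjecture, arXiv:2612.07291.
\end{thebibliography}

\end{document}
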